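\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\title{The rational torsion subgroup of $J_0(\mathfrak{n})$\\ over an arbitrary global function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Meas}{\operatorname{Meas}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Z}{\mathbb{Z}}
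\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\Kb}{\overline{K}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tO}{\widetilde{\Omega}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be any global function field, with constant field $\F_q$ of characteristic $p$, and let $\infty$ be a place of degree $\delta$. For every level $\n$ we determine, away from $p$, the quotient of the rational torsion subgroup of the Drinfeld modular Jacobian $J_0(\n)$ by the rational cuspidal divisor class group. It has one cyclic factor of order $(q^{\gcd(\delta,\deg\p)}-1)/(q-1)$ for each prime $\p\mid\n$. Thus the prime-to-$p$ part of the generalized Ogg conjecture holds at all levels when $\delta=1$, whatever the genus of $K$, and it fails for every place $\infty$ of higher degree. The main new tool is a rigidity theorem for the toric torsion at $\infty$, proved with the Hodge index theorem and the metaplectic kernel.
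\end{abstract}

\section{Introduction}
Let $\TT(N)$ be the group of rational torsion points on the Jacobian of the classical modular curve $X_0(N)$. By the Manin--Drinfeld theorem it contains the group $\CC(N)$ of classes of rational cuspidal divisors of degree $0$. Ogg \cite{Ogg} predicted that the two groups agree when $N$ is prime, and Mazur \cite{Mazur} proved it. For composite $N$, work with Eisenstein ideals led to Yoo's theorem \cite{Yoo}, which covers the primes $\ell\geq5$ with $\ell^2\nmid N$. The general case was settled recently by a different method.

\begin{thm}[Najman, Nie, Wei, Zhu and Zou {\cite[Theorem 1.1]{NNWZZ}}]
For every $N\geq 1$ one has $\CC(N)=\TT(N)$.
\end{thm}

Now let $K$ be a global function field with constant field $\F_q$ of characteristic $p$. Fix a place $\infty$ of degree $\delta$, put $Q=q^\delta$, and let $A\subset K$ be the ring of functions regular away from $\infty$. For a non-zero ideal $\n\lhd A$, let $Y_0(\n)$ be the coarse moduli curve of rank $2$ Drinfeld $A$-modules with a submodule isomorphic to $A/\n$, and let $X_0(\n)$ be its smooth compactification \cite{Drinfeld,GekelerBook}. Its field of constants is the Hilbert class field $H$ of $A$, which contains $\F_Q$. Let $J_0(\n)$ be the Jacobian of $X_0(\n)$ over $H$. Put $\TT(\n)=J_0(\n)(H)_{\tors}$, and let $\CC(\n)$ be the group of classes of $H$-rational cuspidal divisors of degree $0$. Gekeler \cite{Gekeler2000} showed that $\CC(\n)$ is finite, so that
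\[\CC(\n)\subseteq\TT(\n).\]
When $A=\F_q[T]$ we have $H=K$, and the following is expected.

\begin{conj}[{\cite[Conjecture 1.2]{Ho1}}; see also \cite{AHP}]\label{conj}
If $A=\F_q[T]$, then $\CC(\n)=\TT(\n)$ for all $\n$.
\end{conj}

The published results that we know of all concern $A=\F_q[T]$.
\begin{enumerate}
\item P\'al \cite{Pal} proved the conjecture for prime $\n$.
\item Papikian and Wei proved it for $\n=T^3$ and $T^2(T-1)$ in \cite{PW1}. In \cite{PW2} they proved its $\ell$-primary part for square-free $\n$ and $\ell\nmid q(q-1)$.
\item Ho \cite{Ho2} proved its $\ell$-primary part for $\n=\p^r$ and $\ell\nmid q(q-1)$.
\end{enumerate}

We treat all $K$, all $\infty$, all $\n$ and all primes $\ell\ne p$.

\begin{thm}[Main Theorem]\label{main}
For every $K$, $\infty$ and $\n$,
\[\bigl(\TT(\n)/\CC(\n)\bigr)\otimes\Z[1/p]\;\cong\;\bigoplus_{\p\mid\n}\ \Z\Big/\frac{q^{\gcd(\delta,\deg\p)}-1}{q-1}\,\Z .\]
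In particular, the prime-to-$p$ parts of $\CC(\n)$ and $\TT(\n)$ agree if and only if every prime factor of $\n$ has degree coprime to $\delta$.
\end{thm}

So away from $p$, Conjecture \ref{conj} holds over every function field with a rational place at infinity. For $\delta>1$ its literal extension is false, and $\TT(\n)/\CC(\n)$ has unbounded rank as $\n$ varies. All the extra classes come from characters of the covering $X_1(\n)\to X_0(\n)$.

\begin{rem}
We prove nothing about the $p$-primary part. The Fourier analysis below needs $p$ to be invertible.
\end{rem}

The proofs in \cite{PW2,Ho2} embed $\TT(\n)_\ell$ in a group of harmonic cochains by specializing at $\infty$. This map forgets the \emph{toric} classes, those whose associated covering splits over the Drinfeld upper half plane. Rational toric classes can exist when $\ell\mid Q-1$, which is why those papers exclude such $\ell$. Our second theorem controls them.

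\begin{thm}\label{toric}
Let $X(N)$ be the Drinfeld modular curve over $K$ of full level $N\neq A$, and let $m$ be prime to $p$. A Galois-stable subgroup of $H^1(X(N)_{\Kb},\mu_m)$ that consists of toric classes is zero.
\end{thm}

Here is the plan of the proof of the Main Theorem. We regard a torsion point as a Kummer class on the moduli space of Drinfeld modules with a basis of the Lie algebra. Its residue at $\infty$ is a family of measures on $\PP^1(K_\infty)$ with Eisenstein eigenvalues. An Atkin--Lehner argument shows that, after subtracting a root of a modular unit, these measures are $\SL_2(K_\infty)$-invariant. Theorem \ref{toric} then makes the class invariant under $\SL_2$ of the finite adeles. Moore's theorem on central extensions shows that, up to one more root of a unit, the class is a congruence character. Finally we decide which congruence characters come from units.

\begin{rem}
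The Atkin--Lehner argument is an adelic form of those in \cite{Mazur,PW2,Ho2}. The scheme of first matching expansions with a unit and then recognizing a congruence character parallels \cite{NNWZZ}, which uses the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite{CDT}. Theorem \ref{toric} takes the place of that theorem. As in \cite{CDT}, we play an upper bound for the number of coverings against the supply of Hecke translates. Our upper bound follows the use of the Hodge index theorem by Nori \cite{Nori}, Bost \cite{Bost} and Bost--Charles \cite{BC}. Theorem \ref{toric} is also a relative of Vatsal's theorem \cite{Vatsal} on $\mu$-type subgroups of $J_0(N)$.
\end{rem}

Section \ref{s:units} introduces the moduli spaces and their units. Section \ref{s:fourier} defines residues and their Fourier expansions, and Section \ref{s:hecke} classifies the Eisenstein ones. Theorem \ref{toric} is proved in Section \ref{s:toric}, and the Main Theorem in Section \ref{s:proof}.

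\section{The rational cuspidal divisor class group and modular units}\label{s:units}
Write $G=\GL_2$ and $|\fa|=\#(A/\fa)$. Let $\Ad=K_\infty\times\Ad_f$ be the adele ring, $\pi_v$ a uniformizer at a place $v$, and $|\pi_\infty|=Q^{-1}$. Let $\Ci$ be a completed algebraic closure of $K_\infty$ and $\Kb\subset\Ci$ the algebraic closure of $K$. ``Galois'' always refers to the absolute Galois group of $K$. Put $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. Let $U(N)$ and $U_0(\n)$ be the principal and the Hecke congruence subgroups of $G(\widehat A)$. The letter $N$ always denotes a non-zero proper ideal.

We recall the following from \cite{Drinfeld,GekelerBook}. Let $\tY(N)$ be the $K$-scheme classifying rank $2$ Drinfeld modules $\phi$ with a level $N$ structure and a basis of $\operatorname{Lie}\phi$. The basis identifies $\phi$ with the additive group, so torsion points become functions on $\tY(N)$. One non-zero torsion point gives a splitting
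\begin{equation}\label{split}
\tY(N)=Y(N)\times\Gm ,
\end{equation}
where $Y(N)$ is the usual affine modular curve. The group $G(\Ad_f)$ acts on the tower of the $\tY(N)$ over $K$, and $G(A/N)$ acts freely on $\tY(N)$. For an open subgroup $U\subseteq G(\widehat A)$ let $\tY_U$ be the quotient by $U$. It is connected over $K$. Its field of constants is the class field of $K^\times\backslash\Ad_f^\times/\det U$, in which $\infty$ splits completely. We abbreviate
\[\tY=\tY_{U_0(\n)},\qquad Y=\tY/\Gm=Y_0(\n).\]

Let $\tO\cong\Omega\times\Gm$ be the space of $K_\infty$-linear injections $z\colon K_\infty^2\to\Ci$, where $\Omega=\Ci-K_\infty$. For $g\in G(\Ad_f)$ put $\Lambda_g=K^2\cap g\widehat A^2$. Then
\[\tY_U(\Ci)=G(K)\backslash\bigl(\tO\times G(\Ad_f)/U\bigr),\]
and $(z,g)$ corresponds to the Drinfeld module with lattice $z(\Lambda_g)$. We call $\tO\times\{g\}$ the \emph{sheet} $g$.

The cusp $\infty$ of $X_0(\n)$ is $H$-rational, so $\Pic(Y)=J_0(\n)(H)/\CC(\n)$. Since $\CC(\n)$ is finite,
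\begin{equation}\label{pic}
\TT(\n)/\CC(\n)=\Pic(Y)_{\tors}.
\end{equation}

Every unit on $\tY_U$ is homogeneous under $\Gm$, and we call its degree its \emph{weight}. Torsion points have weight $1$. For a finite $\F_q$-subspace $M\subset\phi$ with basis $x_1,\dots,x_k$, the Moore determinant identity reads
\begin{equation}\label{moore}
\prod_{0\ne x\in M}x=\pm D_M^{\,q-1},\qquad D_M=\det\bigl(x_i^{q^{j-1}}\bigr).
\end{equation}
A change of basis multiplies $D_M$ by its determinant over $\F_q$. The left side of \eqref{moore} is a unit of weight $\#M-1$ on $\tY$ in the following two cases. For $M=\phi[\fa]$ we denote it by $\Delta_\fa$. For $M$ the $\fd$-torsion of the given cyclic submodule, where $\fd\mid\n$, we denote it by $F_\fd$.

\section{Harmonic cochains and Fourier expansions}\label{s:fourier}
Let $\PP$ be the set of lines in $K_\infty^2$, identified with $K_\infty\cup\{\infty\}$ by $(x_1,x_2)\mapsto x_1/x_2$. Let $\Meas(R)$ be the group of finitely additive $R$-valued measures on the compact open subsets of $\PP$. The oriented edges of the Bruhat--Tits tree correspond to the balls in $\PP$, and harmonic cochains are the measures of total mass $0$.

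The group $\SL_2(K_\infty)$ has two orbits on balls, which are exchanged by taking complements. If an invariant measure of mass $M$ has the values $x$ and $x'$ on these orbits, then
\begin{equation}\label{inv}
M=x+x'=(Q+1)x=(Q+1)x'.
\end{equation}
In particular, an invariant measure is determined by its value on one ball.

A vector $0\neq\lambda\in K_\infty^2$ defines a unit $z\mapsto z(\lambda)$ on $\tO$, which we also call $\lambda$. By van der Put's theorem \cite{vdP} there is a $G(K_\infty)$-equivariant isomorphism
\[r\colon\OO(\tO)^\times/\Ci^\times\xrightarrow{\ \sim\ }\Meas(\Z).\]
It sends $\lambda$ to the Dirac measure at $[\lambda]$, and weight to mass. Suppose that an edge divides $\PP$ into balls $B_1\ni[\lambda_1]$ and $B_2\ni[\lambda_2]$. Over that edge a unit $u$ has the form
\begin{equation}\label{annulus}
u=c\,\lambda_1^{r(u)(B_1)}\lambda_2^{r(u)(B_2)}(1+\epsilon),\qquad c\in\Ci^\times,\quad|\epsilon|<1.
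\end{equation}

Let $\MM(U,R)$ be the group of $G(K)$-equivariant maps $f\colon G(\Ad_f)/U\to\Meas(R)$. The group $G(\Ad_f)$ acts on $\MM(R)=\bigcup_U\MM(U,R)$ by right translation. We call $f$ \emph{degenerate} if every $f(g)$ is $\SL_2(K_\infty)$-invariant. By strong approximation a degenerate $f$ is fixed by $\SL_2(\Ad_f)$.

A unit $u$ on $\tY_U$ gives an element $r(u)\in\MM(U,\Z)$. For $p\nmid m$, Drinfeld \cite[\S10]{Drinfeld} proved that $H^1(\Omega,\mu_m)=\OO(\Omega)^\times/m$. By \eqref{split}, every class in $H^1(\tY_{U,\Kb},\mu_m)$ therefore restricts on each sheet to the Kummer class of a unit. Fix a prime $\ell\neq p$ from now on. We obtain a \emph{residue map}
\[\rho\colon H^1(\tY_{U,\Kb},\mu_{\ell^\infty})\longrightarrow\MM(U,\Q_\ell/\Z_\ell).\]
It commutes with $G(\Ad_f)$, and it sends the Kummer class $u\otimes c$ to $c\,r(u)$ for $c\in\Q_\ell/\Z_\ell$.

If $\rho(b)(g)=0$, then on the corresponding component $b$ is given by a character of $\Gamma=G(K)\cap gUg^{-1}$. This character determines $b$ there, since a connected covering has connected analytification. For $U=U(N)$, the group $\Gamma$ lies in $\SL_2(K)$, acts freely on $\Omega$, and has cusp stabilizers of exponent $p$. So the character defines an \'etale covering of the compactified curve, which is algebraic by rigid GAGA. Thus the classes of level $U(N)$ with residue $0$ are exactly the pullbacks of the toric classes on $X(N)$.

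\subsection*{The Eisenstein measure}
For an $A$-lattice $\Lambda\subset K^2$, a norm on $K_\infty^2$ and a compact open set $B\subseteq\PP$, put
\[\mu_\Lambda(B)=\sum_{0\neq\lambda\in\Lambda,\ [\lambda]\in B}\|\lambda\|^{-s}\ \Big|_{s=0},\qquad E(g)=\frac{\mu_{\Lambda_g}}{q-1}.\]
To see that this makes sense, write a ball as $B=\{[\lambda]:\lambda\in L- L'\}$, with $\OO_\infty$-lattices $L\supsetneq L'\supsetneq\pi_\infty L$. The number of points of $\Lambda$ in $\pi_\infty^{-k}(L- L')$ is a multiple of $q-1$, and it vanishes for $k\ll0$. By Riemann--Roch it equals $q^j(Q-1)Q^{2(k-k_0)}$ for $k\geq k_0$, for suitable $k_0$ and $j\ge0$. So the series is a rational function of $q^{-s}$ that is regular at $s=0$, and
\begin{equation}\label{ball}
\mu_\Lambda(B)\equiv-\frac{q^j}{Q+1}\pmod{(q-1)\Z},\qquad\mu_\Lambda(\PP)=-1 .
\end{equation}
The ratio of two norms is locally constant on $\PP$, so the value at $s=0$ does not depend on the norm. Hence $E\in\MM(G(\widehat A),\Q)$.

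For ideals $\fa$ and $\fd$ generated by ideles $a$ and $d$, let $S_\fa$ and $V_\fd$ be the translations by $\diag(a,a)$ and $\diag(d^{-1},1)$. On $\MM(U_0(\n),R)$ the operators $S_\fa$ give an action of $\Pic(A)$. The next lemma is a form of the Kronecker limit formula.

\begin{lem}\label{kronecker}
We have $r(\Delta_\fa)=(q-1)(S_\fa^{-1}-|\fa|^2)E$ and $r(F_\fd)=(q-1)(V_\fd-|\fd|)E$. Every $S_\fa V_\fd E$ with $\fd\mid\n$ lies in $r(\OO(\tY)^\times)\otimes\Q$.
\end{lem}
\begin{proof}
Put $L_k=\pi_\infty^{-k}L$. By the product expansion of the exponential function, the torsion point attached to $x\in K^2-\Lambda$ is
\[\lim_{k\to\infty}\ \prod_{\lambda\in(x+\Lambda)\cap L_k}\lambda\ \Big/\prod_{0\ne\lambda\in\Lambda\cap L_k}\lambda .\]
For large $k$, the sets $x+\Lambda$ and $\Lambda$ have equally many points in $\pi_\infty^{-k}(L- L')$. So $r$ sends this unit to $\mu_{x+\Lambda}-\mu_\Lambda$, where $\mu_{x+\Lambda}$ is defined in the same way as $\mu_\Lambda$. Summing over $0\ne x\in\Lambda'/\Lambda$ gives $\mu_{\Lambda'}-[\Lambda':\Lambda]\mu_\Lambda$, which proves both formulas. For non-constant $a\in A$ we get $r(\Delta_a)=(q-1)(1-|a|^2)E$, and the last assertion follows.
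\end{proof}

\subsection*{Fourier coefficients}
Let $R$ be a $\Z_\ell[\mu_p]$-module, and fix a non-trivial character $\psi=\psi_\infty\psi_f\colon\Ad/K\to\mu_p$. Let $dx$ be the Haar measure on $\Ad_f$ giving $\widehat A$ volume $1$. Its values lie in $\Z[1/p]$. For $f\in\MM(R)$, the measures $f(n(x)g)|_{K_\infty}\,dx$ define a $K$-invariant measure on $\Ad$, hence a measure $\nu_g$ on $\Ad/K$. Put
\[W_f(g)=\int_{\Ad/K}\psi\,d\nu_g,\qquad\text{so that}\qquad W_f(n(x)g)=\psi_f(-x)W_f(g).\]
Let $\overline\MM(R)$ be the quotient of $\MM(R)$ by the degenerate elements.

\begin{lem}\label{whittaker}
An element $f$ is degenerate if and only if $W_f$ vanishes on all diagonal matrices. For any prime $\p$, no non-zero element of $\overline\MM(R)$ is fixed by $n(K_\p)$.
\end{lem}
\begin{proof}
If $f$ is degenerate, then $\nu_g$ is $K_\infty$-invariant and $W_f=0$. Conversely, let $g$ be diagonal. For $\xi\in K^\times$, the Fourier coefficient of $\nu_g$ at $\psi(\xi\,\cdot)$ is a power of $p$ times $W_f(\diag(\xi,1)g)$. If these all vanish, then $\nu_g$ is translation invariant, because $\Ad/K$ is a pro-$p$ group. So $f(g)$ is fixed by $n(K_\infty)$. It is also fixed by a congruence subgroup, hence by all of $\SL_2(K_\infty)$. By strong approximation the diagonal matrices meet every double coset in $G(K)\backslash G(\Ad_f)/U$, so $f$ is degenerate.

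For the second assertion, invariance gives $W_f(g)=\zeta W_f(g)$ for all diagonal $g$ and all $\zeta\in\mu_p$. For $\zeta\neq1$ the element $1-\zeta$ is a unit.
\end{proof}

Let $\fc$ be the largest fractional ideal with $\psi_f(\fc\widehat A)=1$, and let $f\in\overline\MM(R)$ be fixed by $U_0(\n)$. Then $W_f(\diag(yz,z))$ vanishes unless $y\in\fc\widehat A$. If $y$ generates $\fc\m$ and $z$ generates $\fz$, put
\[a_f(\m)(\fz)=|\m|\,W_f(\diag(yz,z)).\]
Thus $a_f(\m)$ is an $R$-valued function on $\Pic(A)$. By Lemma \ref{whittaker}, $f$ is determined by the formal series
\[L_f=\sum_{0\neq\m\lhd A}a_f(\m)X^\m,\qquad X^\m=\prod_\q X_\q^{\operatorname{ord}_\q\m}.\]

\begin{lem}\label{first}
The function $a_E(A)$ is a power of $p$ times the characteristic function of the trivial class of $\Pic(A)$.
\end{lem}
\begin{proof}
Take $g=\diag(yz,z)$ with $y$ generating $\fc$. The lattice of $n(x)g$ consists of the $(x_1,x_2)\in K^2$ with $x_2\in\fz$ and $x_1-xx_2\in\fz\fc\widehat A$. Over a compact subset of $K_\infty$ we may take $\|(x_1,x_2)\|=|x_2|$. Unfolding the integral gives
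\[(q-1)W_E(g)=\sum_{0\ne x_2\in\fz}|x_2|^{-s}\int_{x_2^{-1}\fz\fc\widehat A}\psi_f(x)\,dx\ \Big|_{s=0}.\]
The integral vanishes unless $x_2$ generates $\fz$. A principal ideal has $q-1$ generators.
\end{proof}

\section{Hecke operators and Eisenstein measures}\label{s:hecke}
For a prime $\q$ put $U_\q=\sum_{x\bmod\q}\left(\begin{smallmatrix}\pi_\q&x\\0&1\end{smallmatrix}\right)$. If $\q$ does not divide the level, put $T_\q=U_\q+S_\q V_\q$. This is the sum over the sublattices of index $\q$. The definitions give
\[a_{U_\q f}(\m)=a_f(\m\q),\qquad L_{V_\q f}=|\q|X_\q L_f .\]
We call $f\in\MM(U_0(\n),R)$ \emph{Eisenstein} if $T_\q f=(1+|\q|S_\q)f$ for all $\q\nmid\n$. Put
\[Z_\q=(1-X_\q)^{-1}(1-|\q|S_\q X_\q)^{-1},\qquad Z=\prod_\q Z_\q .\]
If $f$ is Eisenstein, then $Z^{-1}L_f$ involves only the variables $X_\p$ with $\p\mid\n$.

A vector of $\Lambda$ lies in $|\q|+1$ sublattices of index $\q$ if it lies in $\q\Lambda$, and in exactly one otherwise. So $E$ is Eisenstein of level $A$, and
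\begin{equation}\label{LE}
L_E=Z\,a_E(A).
\end{equation}
This series has $\ell$-integral coefficients. Hence $E$ is degenerate modulo $\Z_\ell$.

\begin{lem}\label{ES}
If $b\in H^1(\tY_{\Kb},\mu_{\ell^\infty})$ is Galois-invariant, then $\rho(b)$ is Eisenstein.
\end{lem}
\begin{proof}
Let $\q\nmid\n$, and choose $N\subseteq\n$ prime to $\q$. The component of $b$ along $\Gm$ in \eqref{split} is a Galois-invariant function on the geometric components of $Y(N)$, so it is constant. After subtracting some $\Delta_a\otimes c$, whose residue is Eisenstein, we may assume that $b$ comes from $Y(N)$. The curve $X(N)$ and its cusps have good reduction at $\q$. On the reduction, the Eichler--Shimura relation \cite{Drinfeld,GekelerBook} reads $T_\q=\mathrm{Fr}_*+S_\q\mathrm{Fr}^*$. On Galois-invariant classes with coefficients in $\mu_{\ell^\infty}$ we have $\mathrm{Fr}^*=|\q|$, and hence $\mathrm{Fr}_*=1$.
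\end{proof}

\begin{prop}\label{AL}
Let $R=\Q_\ell$ or $\Q_\ell/\Z_\ell$, and let $f\in\MM(U_0(\n),R)$ be Eisenstein. There are $c_\fd\in\Q_\ell[\Pic(A)]$ such that
\[f-\sum_{\fd\mid\n}c_\fd V_\fd E\]
is degenerate. If $R=\Q_\ell$, this difference is zero. If moreover $f$ is $\Z_\ell$-valued, then $c_\fd\in\Z_\ell[\Pic(A)]$.
\end{prop}
\begin{proof}
We may extend scalars to $\Z_\ell[\mu_p]$ and apply a $\Z_\ell$-linear retraction at the end. Write $\n=\p^k\n'$ with $\p\nmid\n'$. We claim that $Z^{-1}L_f$ has degree at most $k$ in $X_\p$. Granting this for all $\p$, the series $Z^{-1}L_f$ is supported on the divisors of $\n$. The proposition then follows from Lemmas \ref{whittaker} and \ref{first} and Equation \eqref{LE}, since by \eqref{inv} there are no non-zero invariant $\Q_\ell$-valued measures.

Put $Z'=\prod_{\q\nmid\n'}Z_\q$ and $\Pi=\prod_{\q\mid\n'}(1-|\q|^{-1}V_\q U_\q)$. The operator $\Pi$ deletes all terms that involve some $X_\q$ with $\q\mid\n'$. Applying first a monomial in these $U_\q$ and then $\Pi$ extracts the coefficient of any given monomial in these $X_\q$. This does not change the level at $\p$. So it is enough to prove the following statement.

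\smallskip
\emph{Let $F\in\overline\MM(R)$ be fixed by $U_0(\p^k\n'')$, where $\p\nmid\n''$. If $L_F=Z'C$ with $C$ a series in $X_\p$ alone, then $\deg C\leq k$.}
\smallskip

The element $\Pi E$ has level prime to $\p$ and series $Z'a_E(A)$. By Lemma \ref{first} we may subtract a multiple of it and assume $C(0)=0$. Then $a_F(\m)=0$ unless $\p\mid\m$. By Lemma \ref{whittaker}, $F$ is fixed by $n(\pi_\p^{-1}\OO_\p)$.

If $k=0$, then $F$ is also fixed by $\SL_2(\OO_\p)$, hence by $\SL_2(K_\p)$, and so $F=0$. Let $k\geq1$. Then $V_\p^{-1}F$ is fixed by $n(\OO_\p)$, by the diagonal units, and by the lower unipotent matrices with entry in $\p^{k-1}\OO_\p$. These generate the $\p$-component of $U_0(\p^{k-1})$. By induction $C/X_\p$ has degree at most $k-1$.
\end{proof}

\section{Toric classes}\label{s:toric}
Let $m$ be a power of $\ell$. Call a class in $H^1(X(N)_{\Kb},\mu_m)$ \emph{totally toric} if all its Galois conjugates are toric. In the limit over $N$ these classes are stable under $G(\Ad_f)$. For a component $X$ of $X(N)_{\Kb}$, let $\mathcal B(X)$ be the group of totally toric classes supported on $X$. In this section the constants implied by $\ll$ and $\asymp$ depend only on $A$.

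\subsection*{An upper bound}
We use the Tate--Drinfeld parameter at a cusp $c$ of $X$; see \cite[\S\S7, 9]{Drinfeld} and \cite{GekelerBook,Lehmkuhl}. We form it with a sign-normalized rank $1$ module, whose coefficients are integral and whose leading coefficients are roots of unity \cite{Hayes}. This gives a formal uniformizer $t$ at $c$, defined over a finite extension $L$ of $K$, with the following properties.
\begin{itemize}
\item[(T1)] At each place $w\nmid\infty$ of $L$, the parameter $t$ identifies an open neighbourhood of $c$ in $X_w^{\mathrm{an}}$ with the open unit disc.
\item[(T2)] At each place $w\mid\infty$, write $X_w$ as the compactification of $\Gamma\backslash\Omega$ with $c$ at infinity, and let $\fb\subset K$ be the group of translations in $\Gamma$. Up to a translation of $z$ we have $t^{-1}=e_{\xi\fb}(\xi z)$. Here $e_{\xi\fb}$ is the exponential of a rank $1$ module whose leading coefficients are roots of unity.
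\end{itemize}
Property (T1) includes the places dividing $N$. Indeed, a Drinfeld module over a complete field determines its Tate datum, and the level structure rigidifies that datum. So distinct values of $t$ give distinct points.

We also recall intersection numbers on a curve over $L$ in terms of Berkovich spaces \cite{CL}. A Green function for a point $c$ at $w$ is a piecewise linear function $\Phi_w$ that equals $-\log|t|_w$ plus a constant near $c$. We write $\Phi_w(c)$ for this constant, and $\nu_w$ for the curvature measure, which has mass $1$. For two points with Green functions at all places,
\begin{equation}\label{intersection}
(c,\Phi)\cdot(c',\Phi')=\sum_w n_w\Bigl(\Phi_w(c')+\int\Phi'_w\,d\nu_w\Bigr),
\end{equation}
where the $n_w>0$ are the weights in the product formula. After enlarging $L$, the Green functions used below come from $\Q$-divisors on a regular model, which is a projective surface over a finite field. By the Hodge index theorem, a combination of degree $0$ has self-intersection at most $0$.

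\begin{prop}\label{bound}
We have $\#\mathcal B(X)\ll|N|^2$.
\end{prop}
\begin{proof}
Let $X'\to X$ be the connected abelian \'etale covering defined by $\mathcal B(X)$. Its group $\Sigma$ has order $\#\mathcal B(X)$. Let $c_\sigma$, for $\sigma\in\Sigma$, be the points above a cusp $c$, and take $L$ so large that all of this is defined over $L$. We construct Green functions $\Phi_\sigma$ for the $c_\sigma$, with curvatures $\nu_\sigma$.

Let $w\nmid\infty$. The covering is abelian of degree prime to $p$, so it splits over the disc in (T1). Let $\Phi_\sigma=-\log|t|$ on the disc through $c_\sigma$, and $\Phi_\sigma=0$ elsewhere. These discs are open and disjoint, and the curvatures are supported at their boundary points. So $w$ contributes $0$ to each intersection number \eqref{intersection}.

Let $w\mid\infty$. Since the classes are totally toric, $X'_w$ is the compactification of $\Gamma'\backslash\Omega$, with $\Gamma/\Gamma'=\Sigma$. In a basis adapted to the cusp,
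\[\Gamma=\Bigl\{\begin{pmatrix}a_\gamma&b_\gamma\\c_\gamma&d_\gamma\end{pmatrix}\in\SL_2(K):\ a_\gamma,d_\gamma\in1+N,\ b_\gamma\in N\fa,\ c_\gamma\in N\fa^{-1}\Bigr\},\]
where $\fa$ belongs to a fixed set of representatives of $\Pic(A)$. So $\fb=N\fa$. Give $\OO_\infty$ volume $1$, and let $v\asymp|N|$ be the volume of $K_\infty/\fb$.

The vertices of the tree correspond to the discs $D(x,\eta)\subset K_\infty$ with radius $\eta\in Q^{\Z}$. Let $y$ be the function on $\Omega$ that factors through the tree, is linear on edges, and has the value $\eta$ at $D(x,\eta)$. It is harmonic, and for $c_\gamma\neq0$ we have
\begin{equation}\label{imag}
y\bigl(\gamma D(x,\eta)\bigr)=\frac{\eta}{|c_\gamma|^2\max(|x+d_\gamma/c_\gamma|,\eta)^2}.
\end{equation}
Counting the zeros of $e_{\xi\fb}$ shows that $-\log|t|=\kappa y+\kappa'$ for large $y$, where $\kappa=\log Q/((Q-1)v)$. Replacing $z$ by $az$, with $a\in A$ non-constant, multiplies $y$ by $|a|$. By the normalization in (T2) it also multiplies $-\log|t|$ by $|a|$. Hence $\kappa'=0$.

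For $\eta\in Q^\Z$ put $\Phi^0=\kappa\max(y-\eta,0)$. This is a Green function for the cusp of $\fb\backslash\Omega$, with constant $-\kappa\eta$. Its curvature is the image of the Haar probability measure of $K_\infty/\fb$ under $x\mapsto D(x,\eta)$. Push it forward to $X'_w$ by setting
\[\Phi_\sigma=\sum_{\gamma\in\fb\backslash\sigma}\Phi^0\circ\gamma ,\]
where $\sigma$ is viewed as a coset of $\Gamma'$. The sum is locally finite. It equals $-\log|t|-\kappa\eta$ near one point above $c$, which we label $c_\sigma$, and it vanishes near all other cusps. Unfolding and using \eqref{imag} gives $\int\Phi_\sigma\,d\nu_1=\kappa I_\sigma$, where
\[I_\sigma=\sum_{\substack{\gamma\in\fb\backslash\sigma/\fb\\ c_\gamma\neq0}}I(\gamma),\qquad I(\gamma)=\frac1v\int_{K_\infty}\max\Bigl(\frac{\eta}{|c_\gamma|^2\max(|x|,\eta)^2}-\eta,\ 0\Bigr)dx\geq0.\]
We have $I(\gamma)=0$ if $|c_\gamma|\geq1/\eta$. In general
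\[\frac1v\Bigl(\frac1{|c_\gamma|^2}-\eta^2\Bigr)\leq I(\gamma)\leq\frac2{v|c_\gamma|^2}.\]

By Riemann--Roch, $\Gamma$ contains a lower unipotent matrix $\gamma_0\neq1$ with $|c_{\gamma_0}|\ll|N|$. It has order $p$, so it lies in $\Gamma'$. We can therefore choose $\eta\asymp|N|^{-3}$, independent of $w$, such that $I_1\geq I(\gamma_0)\geq2\eta$. On the other hand, a double coset is determined by $c_\gamma$ and by $d_\gamma$ modulo $c_\gamma\fb$. So there are $\ll|c_\gamma|$ double cosets with a given $c_\gamma$, and
\[\sum_{\sigma\in\Sigma}I_\sigma\ll\frac1{|N|}\sum_{\substack{x\in N\fa^{-1}\\0<|x|<1/\eta}}\frac1{|x|}\ll\frac1{|N|}.\]

Apart from its weight $n_w$, the place $w$ contributes $\kappa(-2\eta+2I_1-I_\sigma-I_{\sigma^{-1}})$ to the self-intersection of $(c_1,\Phi_1)-(c_\sigma,\Phi_\sigma)$. Summed over all $\sigma\neq1$, this is at least
\[2\kappa\bigl((\#\Sigma-1)\eta-O(|N|^{-1})\bigr).\]
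By the Hodge index theorem this cannot be positive at every $w\mid\infty$. Hence $\#\Sigma\ll|N|^2$.
\end{proof}

\subsection*{Invariant classes}
We need the computation of the metaplectic kernel.

\begin{thm}[Moore \cite{Moore}; see also \cite{PR}]\label{metaplectic}
The topological central extensions of $\SL_2(\Ad)$ by $\mathbb R/\Z$ that split over $\SL_2(K)$ form a cyclic group of order $q-1$. It is generated by the extension defined by the Hilbert symbols $(\ ,\ )_v$ of order $q-1$.
\end{thm}

In this generator, the commutator of lifts of $\diag(a,a^{-1})$ and $\diag(b,b^{-1})$ in $\SL_2(K_\infty)$ is $(a,b)_\infty^{\pm2}$. Also, the cyclic group restricts injectively to $\SL_2(K_\infty)$.

\begin{prop}\label{invariant}
Let $b\in\varinjlim_NH^1(\tY(N)_{\Kb},\mu_m)$ be fixed by $\SL_2(\Ad_f)$, and let $g\in G(\Ad_f)$.
\begin{enumerate}
\item The measure $\rho(b)(g)$ is $\SL_2(K_\infty)$-invariant and is killed by $(q-1)(Q+1)$.
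\item If $\rho(b)(g)=0$, then $b$ vanishes on the component of $g$ at some level.
\end{enumerate}
\end{prop}
\begin{proof}
On the sheet $g$, the class $b$ is a $\mu_m$-torsor over $\tO$ together with a lift $s$ of the action of a congruence subgroup. For $\gamma\in\SL_2(K)$ we have $\gamma g=g\cdot g^{-1}\gamma g$. So the pullback by $\gamma$ of this pair is isomorphic to the pair itself, after shrinking the congruence subgroup. In particular $\rho(b)(g)$ is invariant under $\SL_2(K)$, and by density under $\SL_2(K_\infty)$.

The lifts to the torsor of elements of $\SL_2(K_\infty)$ therefore form a central extension $\widetilde G_\infty$ by $\mu_m$. A small open pro-$p$ subgroup preserves a polydisc over which the torsor splits, so it has a lift. This lift is unique because $p\nmid m$, and it makes $\widetilde G_\infty$ a topological extension.

Next, complete the preimage of $\SL_2(K)$ in $\widetilde G_\infty$ with respect to the images under $s$ of the congruence subgroups. By the first paragraph and strong approximation, we get a topological central extension $\widetilde G_f$ of $\SL_2(\Ad_f)$ by $\mu_m$. The two extensions have the same pullback to $\SL_2(K)$. So their Baer difference is an extension of $\SL_2(\Ad)$ that splits over $\SL_2(K)$. Embed $\mu_m$ in $\mathbb R/\Z$, so that Theorem \ref{metaplectic} applies to it.

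We first prove (2). Here $\widetilde G_\infty=\SL_2(K_\infty)\times\mu_m$ and $s(\gamma)=(\gamma,\chi(\gamma))$ for a character $\chi$. By Theorem \ref{metaplectic} the Baer difference splits. So there is a continuous homomorphism $\widetilde G_f\to\mathbb R/\Z$ that is injective on $\mu_m$. Its kernel is open and contains the perfect group $\SL_2(K)\times1$. Hence $\chi$ is trivial on a congruence subgroup.

For (1), let $M$ be the mass of $\rho(b)(g)$. By \eqref{inv} we have $(Q-1)M=0$, and it suffices to prove that $(q-1)M=0$. Write $\rho(b)(g)=\omega/m$ with $\omega\in\Meas(\Z)$. Since $\F_Q^\times$ acts freely on $\PP-\{0,\infty\}$, we can choose $\omega$ invariant under $\F_Q^\times$. The torsor is obtained by adjoining $u^{1/m}$, where $r(u)=\omega$.

Let $\varepsilon$ generate $\F_Q^\times$, and put $\alpha=\diag(\varepsilon,\varepsilon^{-1})$ and $\beta=\diag(\pi_\infty,\pi_\infty^{-1})$. Then $(u\circ\alpha)/u$ is constant, and $(u\circ\beta)/u=u_1^m$ for a unit $u_1$ of weight $0$. So a lift of $\alpha$ multiplies $u^{1/m}$ by a constant, and a lift of $\beta$ multiplies it by $u_1$. Their commutator is the constant $((u_1\circ\alpha)/u_1)^{\pm1}$. By \eqref{annulus} this is $\varepsilon^{\pm2r(u_1)(\OO_\infty)}$. Now
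\[\pm m\,r(u_1)(\OO_\infty)=\omega(\OO_\infty-\pi_\infty^2\OO_\infty)=(Q-1)\bigl(\omega(B)+\omega(\pi_\infty B)\bigr),\]
where $B=1+\pi_\infty\OO_\infty$. The balls $B$ and $\pi_\infty B$ lie in different orbits, so the last bracket is congruent to $mM$ modulo $m$. Thus the commutator has the same order as $2M$.

By Theorem \ref{metaplectic} this order divides $(q-1)/2$ if $q$ is odd. If $q$ is even, it divides $q-1$ and $m$ is odd. In both cases $(q-1)M=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toric}]
We may assume that $m$ is a power of $\ell$. Let $b$ be a totally toric class on $X(N)$, viewed in the limit over all levels, and let $\p$ be any prime. We claim that $n(K_\p)$ fixes $b$.

If not, there is $j\in\Z$ such that $n(\p^j\OO_\p)$ does not fix $b$. For large $k$, the class $\diag(\pi_\p^k,1)\,b$ is totally toric of level $N\p^k$, and $n(\p^{j+k}\OO_\p)$ does not fix it. The group $\SL_2(\OO_\p)$ preserves each component of $X(N\p^k)$. Since $p\neq\ell$, for some component $X$ the space $\mathcal B(X)[\ell]\otimes\overline\F_\ell$ contains a character of $n(\OO_\p)$ that is non-trivial on $n(\p^{j+k}\OO_\p)$. It then contains all conjugates of this character by the matrices $\diag(a,a^{-1})$ with $a\in\OO_\p^\times$. There are at least as many of these as there are squares in $(A/\p^{j+k})^\times$, hence at least $|\p|^{(j+k)/2-1}$. But by Proposition \ref{bound} the space has dimension $O(k)$. This contradiction proves the claim.

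Applying the claim to all translates of $b$ shows that $b$ is fixed by every $\SL_2(K_\p)$. Its stabilizer is open, so $b$ is fixed by $\SL_2(\Ad_f)$. By Proposition \ref{invariant}(2), $b$ dies at some higher level. On each component it is then given by a character of $U(N)\cap\SL_2(\widehat A)$. This group has no non-trivial abelian quotient of order prime to $p$, so $b=0$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}
Consider the following groups:
\begin{itemize}
\item $\mathbf H$, the Galois-invariant part of $H^1(\tY_{\Kb},\mu_{\ell^\infty})$;
\item $\mathbf U\subseteq\mathbf H$, the image of $\OO(\tY)^\times\otimes\Q_\ell/\Z_\ell$;
\item $\mathbf Z\subseteq\mathbf H$, the classes that die on some $\tY(N)_{\Kb}$.
\end{itemize}
The kernel of $H^1(\tY,\mu_{\ell^\infty})\to\mathbf H$ is $H^\times\otimes\Q_\ell/\Z_\ell$, which consists of classes of units. So Kummer theory gives an injection
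\begin{equation}\label{kummer}
\Pic(\tY)[\ell^\infty]\hookrightarrow\mathbf H/\mathbf U .
\end{equation}
The map $r$ is injective on units modulo constants. For $f\in r(\OO(\tY)^\times)\otimes\Q_\ell$ we may therefore write $[f]\in\mathbf U$ for the corresponding Kummer class. Its residue is $f$ modulo $\Z_\ell$.

\begin{prop}\label{sum}
We have $\mathbf H=\mathbf U+\mathbf Z$.
\end{prop}
\begin{proof}
Let $b\in\mathbf H$. By Lemma \ref{ES}, Proposition \ref{AL} and Lemma \ref{kronecker}, we may subtract an element of $\mathbf U$ and assume that $\rho(b)$ is degenerate. For $g\in\SL_2(\Ad_f)$, the class $gb-b$ is then Galois-invariant with residue $0$. By Theorem \ref{toric} it vanishes in the limit. So Proposition \ref{invariant} applies to $b$, and $\rho(b)(1)$ is killed by $(q-1)(Q+1)$.

The class $[E]$ also has degenerate residue. By \eqref{ball}, the value of $E$ on a ball has order exactly $(q-1)(Q+1)$ modulo $\Z$. After subtracting a multiple of $[E]$ we may therefore assume that $\rho(b)(1)=0$. By Proposition \ref{invariant}(2), $b$ dies on one component of some $\tY(N)_{\Kb}$. The Galois group permutes the components transitively, so $b\in\mathbf Z$.
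\end{proof}

Fix a geometric component of $\tY$. A connected component of the tower above it has Galois group
\[\mathcal G=\{g\in U_0(\n):\det g\in\F_q^\times\}.\]
The largest abelian quotient of $\mathcal G$ of order prime to $p$ is
\[\F_q^\times\times\prod_{\p\mid\n}(A/\p)^\times .\]
It is given by $\det$ and by the actions on the $\p$-torsion of the cyclic submodule. To see this, note that the abelianization of each $\SL_2(\OO_\q)$ is a $p$-group. For $\p\mid\n$, the group $U_0(\n)\cap\SL_2(\OO_\p)$ is an extension of $(A/\p)^\times$ by a pro-$p$ group.

\begin{lem}\label{characters}
Restriction to the fixed component identifies $\mathbf Z$ with $\Hom(\mathcal G,\F_Q^\times)_\ell$. All these classes come from $H^1(\tY,\mu_{\ell^\infty})$. The subgroup $\Hom(\mathcal G,\F_q^\times)_\ell$ lies in $\mathbf U$.
\end{lem}
\begin{proof}
A class in $\mathbf Z$ is determined by its restriction, which is a character of $\mathcal G$. A decomposition group at $\infty$ fixes every component of the tower and commutes with $\mathcal G$. So the values of the character are roots of unity in $K_\infty$, that is, they lie in $\F_Q^\times$.

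By \eqref{moore}, the class $F_\p\otimes\frac1{q-1}$ corresponds to the norm $(A/\p)^\times\to\F_q^\times$, and $\Delta_\q\otimes\frac1{q-1}$ corresponds to $\det^{\deg\q}$. The degrees of the primes of $A$ have greatest common divisor $1$. So these characters generate $\Hom(\mathcal G,\F_q^\times)$.

Finally, the generators of the $\p$-torsion of the cyclic submodule form an $(A/\p)^\times$-torsor over $\tY$. Since $\F_Q\subset H$, it can be pushed out along any character $\theta\colon(A/\p)^\times\to\F_Q^\times$. This gives the remaining classes.
\end{proof}

By \eqref{ball}, the measure $(Q+1)\mu_\Lambda$ is integral. On each sheet, let $h$ be a unit with $r(h)=(Q+1)\mu_\Lambda$. It has weight $-(Q+1)$. Up to a constant, it is a root of $\Delta_a^{-1}$ of order $(|a|^2-1)/(Q+1)$, which is prime to $p$.

\begin{lem}\label{h}
For $\gamma\in\operatorname{Aut}(\Lambda)$ we have $h(z\circ\gamma)=\det(\gamma)^{-1}h(z)$.
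\end{lem}
\begin{proof}
The Kummer class defined by $h$ has level $A$, is Galois-invariant, and has residue $0$. By Theorem \ref{toric} it dies in the tower. By the description of $\mathcal G$ for $\n=A$, the character of $h$ is a power of $\det$. Write $\Lambda=\fa_1\lambda_1\oplus\fa_2\lambda_2$, and take $\gamma=\diag(\varepsilon,1)$ with $\varepsilon\in\F_q^\times$. By \eqref{ball}, the value of $r(h)$ on any ball is congruent to $-1$ modulo $q-1$. So by \eqref{annulus} the character has the value $\varepsilon^{-1}$ at $\gamma$.
\end{proof}

\begin{prop}\label{cone}
We have $\mathbf U\cap\mathbf Z=\Hom(\mathcal G,\F_q^\times)_\ell$. Consequently
\[\Pic(\tY)[\ell^\infty]\cong\bigoplus_{\p\mid\n}\left(\frac{\Hom((A/\p)^\times,\F_Q^\times)}{\Hom((A/\p)^\times,\F_q^\times)}\right)_\ell .\]
\end{prop}
\begin{proof}
By Lemma \ref{characters}, for the first assertion we must show that $q-1$ kills $\mathbf U\cap\mathbf Z$. Let $[f]$ lie in this group. Its residue is $0$, so $f$ is $\Z_\ell$-valued. Lemma \ref{ES}, applied to all the classes $[\ell^{-k}f]$, shows that $f$ is Eisenstein. By Proposition \ref{AL}, $f=\sum c_\fd V_\fd E$ with $c_\fd\in\Z_\ell[\Pic(A)]$.

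By Lemma \ref{kronecker} and \eqref{moore}, the elements $S_\fa(V_\fd-|\fd|)E$ and $(S_\fa^{-1}-|\fa|^2)E$ are integral, and their classes are killed by $q-1$. Subtracting these, we may assume that $f=cE$ with $c\in\Z_\ell$. Since $f$ is integral, \eqref{ball} shows that $(q-1)(Q+1)$ divides $c$. So $f$ is a multiple of $r(h)$, and $q-1$ kills $[f]$ by Lemma \ref{h}.

By Proposition \ref{sum} and Lemma \ref{characters}, the map \eqref{kummer} is onto and its target is $\mathbf Z/(\mathbf U\cap\mathbf Z)$. This gives the second assertion.
\end{proof}

It remains to descend from $\tY$ to the coarse curve $Y$.

\begin{prop}\label{descent}
Pullback is an isomorphism $\Pic(Y)[\ell^\infty]\to\Pic(\tY)[\ell^\infty]$.
\end{prop}
\begin{proof}
The stabilizers in $\Gm$ of the points of $\tY$ are the automorphism groups of the corresponding objects. They equal $\F_q^\times$, except at elliptic points, where they equal $\F_{q^2}^\times$. Elliptic points exist exactly when $\infty$ is inert and every $\p\mid\n$ is split in $K\F_{q^2}$. This means that $\delta$ is odd and every $\p\mid\n$ has even degree. Put $e=q^2-1$ in that case, and $e=q-1$ otherwise.

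The stabilizers have order prime to $p$. So line bundles on $Y$ are the same as $\Gm$-equivariant line bundles on $\tY$ on whose fibres the stabilizers act trivially. The kernel of $\Pic(Y)\to\Pic(\tY)$ is therefore $e\Z/\mathcal W$, where $\mathcal W$ is the group of weights of units on $\tY$.

We claim that $\mathcal W=e\Z$. The units $\Delta_\q$ and $F_\p$ show that $\mathcal W$ contains $q^2-1$, and $|\p|-1$ for each $\p\mid\n$. This proves the claim for odd $\delta$. Let $\delta$ be even. Choose primes $\q_i$ and integers $k_i$ with $\sum k_i\deg\q_i=1$. By Lemma \ref{h}, the function
\[h\prod_iD_{\phi[\q_i]}^{\,k_i}\]
is invariant under $\operatorname{Aut}(\Lambda)$ on each sheet. For some $m'$ prime to $p$, its $m'$-th power is a unit $u$ on $\tY$, up to constants. So the Kummer class $u\otimes\frac1{m'}$ is geometrically trivial, and $u$ is a constant times the $m'$-th power of a unit on $\tY$. The weight of that unit is
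\[-(Q+1)+\sum_ik_i\frac{|\q_i|^2-1}{q-1}\equiv-2+(q+1)=q-1\pmod{q^2-1}.\]
This proves the claim, and hence injectivity.

By Proposition \ref{cone}, the target is generated by the line bundles $\mathcal L_\theta$ attached to the characters $\theta\colon(A/\p)^\times\to\F_Q^\times$. These are naturally equivariant. A stabilizer acts on the fibre through $\theta$ and an $\F_q$-embedding of $\F_q$ or $\F_{q^2}$ in $A/\p$. If there are elliptic points, then $\delta$ is odd and $\gcd(Q-1,q^2-1)=q-1$. The restriction of $\theta$ to $\F_{q^2}^\times$ is then a power of the norm to $\F_q^\times$, which does not depend on the embedding. So in all cases the stabilizers act through a single character of $\Gm$. After twisting by its inverse, $\mathcal L_\theta$ descends to $Y$. By injectivity the descended class has the same order as $\mathcal L_\theta$.
\end{proof}

The group $\Hom((A/\p)^\times,\F_Q^\times)$ is cyclic of order $q^{\gcd(\delta,\deg\p)}-1$, and its subgroup $\Hom((A/\p)^\times,\F_q^\times)$ has order $q-1$. Equation \eqref{pic} and Propositions \ref{cone} and \ref{descent}, taken over all $\ell\neq p$, now prove Theorem \ref{main}.\hfill$\square$

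\begin{thebibliography}{99}
\bibitem{AHP} C. Armana, S.-Y. K. Ho and M. Papikian, \emph{Ogg's conjectures over function fields}, arXiv:2410.05502.
\bibitem{Bost} J.-B. Bost, \emph{Potential theory and Lefschetz theorems for arithmetic surfaces}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999).
\bibitem{BC} J.-B. Bost and F. Charles, \emph{Quasi-projective and formal-analytic arithmetic surfaces}, arXiv:2206.14242.
\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. 38 (2025).
\bibitem{CL} A. Chambert-Loir, \emph{Mesures et \'equidistribution sur les espaces de Berkovich}, J. Reine Angew. Math. 595 (2006).
\bibitem{Drinfeld} V. G. Drinfeld, \emph{Elliptic modules}, Mat. Sb. 94 (1974).
\bibitem{GekelerBook} E.-U. Gekeler, \emph{Drinfeld Modular Curves}, Lecture Notes in Math. 1231, Springer, 1986.
\bibitem{Gekeler2000} E.-U. Gekeler, \emph{A note on the finiteness of certain cuspidal divisor class groups}, Israel J. Math. 118 (2000).
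\bibitem{Hayes} D. R. Hayes, \emph{A brief introduction to Drinfeld modules}, in: The Arithmetic of Function Fields, de Gruyter, 1992.
\bibitem{Ho1} S.-Y. K. Ho, \emph{On the rational cuspidal divisor class groups of Drinfeld modular curves $X_0(\p^r)$}, arXiv:2301.09796.
\bibitem{Ho2} S.-Y. K. Ho, \emph{The rational torsion subgroup of $J_0(\p^r)$}, arXiv:2404.00738.
\bibitem{Lehmkuhl} T. Lehmkuhl, \emph{Compactification of the Drinfeld modular surfaces}, Mem. Amer. Math. Soc. 197 (2009).
\bibitem{Mazur} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).
\bibitem{Moore} C. C. Moore, \emph{Group extensions of $p$-adic and adelic linear groups}, Publ. Math. IH\'ES 35 (1968).
\bibitem{NNWZZ} F. Najman, P. Nie, J. Wei, W. Zhu and K. Zou, \emph{Rational torsion of modular Jacobians}, arXiv:2612.16634.
\bibitem{Nori} M. V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).
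\bibitem{Ogg} A. P. Ogg, \emph{Diophantine equations and modular forms}, Bull. Amer. Math. Soc. 81 (1975).
\bibitem{Pal} A. P\'al, \emph{On the torsion of the Mordell--Weil group of the Jacobian of Drinfeld modular curves}, Doc. Math. 10 (2005).
\bibitem{PW1} M. Papikian and F.-T. Wei, \emph{On the Eisenstein ideal over function fields}, arXiv:1410.8277.
\bibitem{PW2} M. Papikian and F.-T. Wei, \emph{The rational torsion subgroups of Drinfeld modular Jacobians and Eisenstein pseudo-harmonic cochains}, arXiv:1512.00586.
\bibitem{PR} G. Prasad and A. S. Rapinchuk, \emph{Computation of the metaplectic kernel}, Publ. Math. IH\'ES 84 (1996).
\bibitem{vdP} M. van der Put, \emph{Les fonctions th\^eta d'une courbe de Mumford}, Groupe d'\'etude d'analyse ultram\'etrique 9 (1981--1982).
\bibitem{Vatsal} V. Vatsal, \emph{Multiplicative subgroups of $J_0(N)$ and applications to elliptic curves}, J. Inst. Math. Jussieu 4 (2005).
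\bibitem{Yoo} H. Yoo, \emph{The rational torsion subgroup of $J_0(N)$}, arXiv:2106.01020.
\end{thebibliography}

\end{document}
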